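# Restriction and descent for group representations, without monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer proved that restriction to a subgroup of finite index is an extension of scalars, and that the representations of a finite group form a stack for the "sipp" topology. Both theorems hold for module categories, derived categories and stable categories. We give a short direct proof of each, at full strength. The first splits one idempotent and applies Frobenius reciprocity. The second sums the cocycle identity over one variable and uses a partition of unity. Neither proof uses a monadicity theorem or any descent theorem.

## 1. Introduction

### The theorems

Let $G$ be a group and $k$ a commutative ring. Let $\mathcal C(G)$ be one of the following:

- the category $kG\text{-Mod}$;
- its unbounded derived category;
- its stable category, when $G$ is finite and $k$ is a field.

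In Theorem A we take $k$ to be a field in the derived case, as in [B]. Then $\otimes_k$, with the diagonal action, makes $\mathcal C(G)$ symmetric monoidal.

For a ring object $A$, an *$A$-module in $\mathcal C(G)$* is an object $M$ with an associative and unital action $\rho\colon A\otimes M\to M$. The action and its axioms are only required in $\mathcal C(G)$. In the derived and stable cases, $A$ need not act on the underlying complex or module.

**Theorem A** ([B, Theorem 1.2]). *Let $H\le G$ have finite index. Let $A=k(G/H)$ be the permutation module, with the multiplication for which the cosets are orthogonal idempotents. Then $A$ is a commutative separable ring object in $\mathcal C(G)$, and the functor*
$$
\Psi\colon \mathcal C(H)\to A\text{-Mod}_{\mathcal C(G)},\qquad \Psi W=kG\otimes_{kH}W,\qquad
\gamma\cdot(g\otimes w)=\begin{cases}g\otimes w& g\in\gamma,\\ 0& g\notin\gamma,\end{cases}
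$$
*is an equivalence. Under it, restriction becomes the extension of scalars $A\otimes-$, and (co)induction becomes the functor that forgets the $A$-action.*

For the second theorem, let $G$ be finite, $p$ a prime, and $\mathcal A$ an idempotent-complete $\mathbb Z_{(p)}$-linear additive category. For a finite $G$-set $Y$, let $\operatorname{Rep}(Y)$ be the category of functors from the action groupoid of $Y$ to $\mathcal A$. An object is a family $(V_y)_{y\in Y}$ with isomorphisms $g\colon V_y\to V_{gy}$ that are compatible with multiplication in $G$. Let $\mathcal D(Y)$ be one of the following:

- the category $\operatorname{Rep}(Y)$;
- its derived category, when $\mathcal A$ is abelian;
- its stable category, when $\mathcal A=k\text{-Mod}$ for a field $k$.

An equivariant map $\phi\colon Y'\to Y$ induces $\phi^*\colon\mathcal D(Y)\to\mathcal D(Y')$, with $(\phi^*V)_{y'}=V_{\phi(y')}$.

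Write $G_y$ for the stabilizer of $y$. A map $\alpha\colon U\to X$ of finite $G$-sets is a *sipp-cover* if every $x\in X$ has a preimage $u$ with $[G_x:G_u]$ prime to $p$. Write $U^{(n)}$ for the $n$-fold fibre power of $U$ over $X$. A *descent datum* is an object $W\in\mathcal D(U)$ with an isomorphism $s\colon \mathrm{pr}_2^*W\to \mathrm{pr}_1^*W$ in $\mathcal D(U^{(2)})$ such that
$$
\mathrm{pr}_{13}^*s=\mathrm{pr}_{12}^*s\circ \mathrm{pr}_{23}^*s\quad\text{in }\mathcal D(U^{(3)}). \tag{1}
$$
A morphism $(W,s)\to(W',s')$ is a morphism $f\colon W\to W'$ with $\mathrm{pr}_1^*f\circ s=s'\circ \mathrm{pr}_2^*f$.

**Theorem B** ([B, Theorem 7.9]). *$\mathcal D$ is a stack for the sipp topology. That is, for every sipp-cover $\alpha\colon U\to X$, the functor $Q\colon V\mapsto(\alpha^*V,\mathrm{id})$ is an equivalence from $\mathcal D(X)$ to the category of descent data.*

### Previous proofs

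Balmer proves Theorem A in two stages.

1. An adjunction with split counit is monadic [B, Lemma 2.10]. For this he shows that its monad is separable, so that all modules are summands of free ones. He then compares the Kleisli and Eilenberg–Moore categories after idempotent completion.
2. The monad $\operatorname{Ind}\operatorname{Res}$ is isomorphic, as a monad, to $A\otimes-$ [B, Proposition 3.16]. The equivalence is then transported along this isomorphism.

The most streamlined version I know is that of Balmer, Dell'Ambrogio and Sanders [BDS, Theorem 2.9]. It has the same two stages and quotes the first from [B]. Chen [C] treats the first stage in general.

Balmer's proof of Theorem B constructs right adjoints and verifies the Beck–Chevalley condition. It then quotes the Bénabou–Roubaud theorem [BR] to turn descent data into comodules, and applies the dual of the monadicity lemma. Proofs of the Bénabou–Roubaud theorem are given in [K], [O] and [L]. Maillard [Mai] recovers and generalizes the stack theorem through Mackey 2-functors, using monadicity, bilimits and string diagrams.

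### What is new

The theorems are Balmer's. The contribution here is a pair of independent proofs that do without the intermediate results above.

- For Theorem A, both stages disappear. We write down one map $\Psi W\to M$, and the two Frobenius reciprocities give it a right inverse and a left inverse. Separability plays no part in proving the equivalence.
- For Theorem B, we use no adjunction, no comonad and no Bénabou–Roubaud theorem. Applying one direct-sum functor to (1) exhibits every descent datum as a retract of an object in the image of $Q$.

Section 5 also gives a short deduction of Balmer's extension theorem [B, Theorems 1.4 and 9.9], in place of [B, §§8–9].

The underlying ideas are classical. For ordinary modules, Theorem A is the imprimitivity theorem (compare [Mac]), and [B] alludes to a naive proof without giving one. The idempotent we split appears in [BDS, Lemma 2.2], where it describes the inverse of a functor already known to be an equivalence. Our proof of Theorem B imitates the use of partitions of unity for vector bundles [Sw]. Its averaging map is the normalized transfer [CE, XII.10], which [B] also uses. Its last step, passing to retracts, is standard and occurs in [B, Lemma 2.10] too.

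## 2. Two standard facts

Balmer's proofs rely on both of the following facts as well.

**(P) Natural identities pass to derived and stable categories.** An exact functor preserves quasi-isomorphisms, so it induces a functor on derived categories, computed degreewise. A natural transformation between exact functors commutes with chain maps, hence with inverses of quasi-isomorphisms, so it remains natural. Likewise, an additive functor that preserves projectives preserves the maps that factor through them. Such functors, and natural transformations between them, therefore pass to stable categories. These constructions respect composition. So they preserve all identities between functors and natural transformations, and in particular adjunctions.

**(I) Idempotents split in all our categories.** This means that each idempotent $e$ factors as $e=ir$ with $ri=1$. It is clear for modules, and holds pointwise in $\operatorname{Rep}(Y)$. It holds in every triangulated category with countable coproducts [BN, Proposition 3.2], which covers derived and stable categories of modules.

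For Theorem B with an arbitrary abelian $\mathcal A$, we need one more case: idempotents split in the unbounded derived category of any small abelian category [Sch, Corollary 6 and Theorem 6]. We enlarge the universe if necessary. This case is not needed for Theorem A.

## 3. Proof of Theorem A

The multiplication of $A$ and its unit $\sum_\gamma\gamma$ are $G$-equivariant, and they make $A$ a commutative ring. The map $\gamma\mapsto\gamma\otimes\gamma$ is an equivariant $A$-bimodule section of the multiplication. So $A$ is separable.

**Notation.** We call morphisms in $\mathcal C(G)$ and $\mathcal C(H)$ *$G$-maps* and *$H$-maps*, and we omit restriction and forgetful functors. The summand $1\otimes W$ of $\Psi W=\bigoplus_{gH}g\otimes W$ has an inclusion and a projection, which are natural $H$-maps
$$
\iota\colon W\to\Psi W,\qquad \pi\colon\Psi W\to W,\qquad \pi\iota=1 .
$$
Frobenius reciprocity says that the following maps are bijective for all $M\in\mathcal C(G)$:
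$$
\operatorname{Hom}_G(\Psi W,M)\to\operatorname{Hom}_H(W,M),\qquad f\mapsto f\iota, \tag{2}
$$
$$
\operatorname{Hom}_G(M,\Psi W)\to\operatorname{Hom}_H(M,W),\qquad f\mapsto \pi f. \tag{3}
$$
For modules, their inverses send $u$ to $g\otimes w\mapsto g\,u(w)$ and to $m\mapsto\sum_{gH}g\otimes u(g^{-1}m)$, respectively. There is also the usual natural $G$-isomorphism
$$
\theta\colon\Psi M\to A\otimes M,\qquad g\otimes m\mapsto gH\otimes gm .
$$
It is $A$-linear, since on both sides $\gamma$ acts as the projection onto the summand indexed by $\gamma$.

Restriction, induction and $A\otimes-$ are exact and preserve projectives. By (P), all of the above holds in each of the three cases. The isomorphism $\theta$ identifies restriction with extension of scalars. The object underlying $\Psi W$ is the induced object, and by (3) it is also the coinduced one. It remains to show that $\Psi$ is an equivalence.

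The trivial coset $\delta\in A$ is an $H$-invariant idempotent. For an $A$-module $(M,\rho)$, multiplication by $\delta$ is the $H$-map
$$
e_M=\rho\circ(\delta\otimes-)=\rho\,\theta\,\iota\colon M\to M .
$$
It is idempotent because $\delta^2=\delta$ and $\rho$ is associative. By definition, every $A$-linear map $f\colon M\to M'$ satisfies $fe_M=e_{M'}f$, and $e_{\Psi W}=\iota\pi$.

**$\Psi$ is fully faithful.** For an $H$-map $u\colon W\to W'$ we have $\pi\,\Psi(u)\,\iota=u$, so $\Psi$ is faithful. Given an $A$-linear map $f\colon\Psi W\to\Psi W'$, put $u=\pi f\iota$. Since $f$ commutes with $\iota\pi$,
$$
\Psi(u)\,\iota=\iota\pi f\iota=f\iota\pi\iota=f\iota .
$$
Hence $f=\Psi(u)$ by (2).

**$\Psi$ is essentially surjective.** Let $(M,\rho)$ be an $A$-module. By (I) there are $H$-maps $i\colon W\to M$ and $r\colon M\to W$ with $ir=e_M$ and $ri=1$. Put
$$
c=\rho\,\theta\,\Psi(i)\colon\ \Psi W\to M .
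$$
Each of the three factors is $A$-linear, and $c\iota=e_Mi=i$.

- *The map $c$ has a right inverse in $\mathcal C(G)$.* We have $c\,\Psi(r)\,\iota=c\iota r=e_M=\rho\theta\iota$. So $c\,\Psi(r)=\rho\theta$ by (2). Now $\theta$ is invertible, and $\rho$ has a right inverse by the unit axiom.
- *The map $c$ has a left inverse in $\mathcal C(G)$.* We have $rc=re_Mc=rc\,\iota\pi=ri\pi=\pi$. By (3) there is a $G$-map $d\colon M\to\Psi W$ with $\pi d=r$. Then $\pi dc=\pi$, so $dc=1$ by (3).

Thus $c$ is invertible. The inverse of an $A$-linear isomorphism is $A$-linear, so $\Psi W\cong M$ as $A$-modules. ∎

## 4. Proof of Theorem B

**A partition of unity.** Write $U_x=\alpha^{-1}(x)$. In each orbit of $X$ choose a point $x$, and choose $u\in U_x$ with $n=[G_x:G_u]$ prime to $p$. Put $\lambda=1/n$ on the orbit $Gu$, and put $\lambda=0$ on all orbits of $U$ not chosen. Each fibre of $Gu\to Gx$ has $n$ elements. So $\lambda\colon U\to\mathbb Z_{(p)}$ is $G$-invariant and satisfies
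$$
\sum_{w\in U_x}\lambda(w)=1\qquad\text{for all }x\in X .
$$

**Summing over the last variable.** Let $Y$ be a finite $G$-set over $X$, and let $q\colon Y\times_XU\to Y$ be the projection. Define
$$
S\colon\operatorname{Rep}(Y\times_XU)\to\operatorname{Rep}(Y),\qquad (SN)_y=\bigoplus_{w\in U_x}N_{(y,w)} .
$$
Here $x$ is the image of $y$ in $X$, and $g$ carries the summand $N_{(y,w)}$ to $N_{(gy,gw)}$. We fix once and for all a direct sum for each finite family in $\mathcal A$.

Put $T=Sq^*$, so that $(TV)_y=\bigoplus_{w\in U_x}V_y$. Let $\Delta\colon V\to TV$ have all components equal to $1$, and let $\Lambda\colon TV\to V$ have components $\lambda(w)$. Both maps are equivariant and natural in $V$, and
$$
\Lambda\Delta=1 .
$$

Let $\phi\colon Y'\to Y$ be an equivariant map over $X$. Then $\phi^*S=S(\phi\times1)^*$, because both sides are given at $y'$ by $\bigoplus_w N_{(\phi(y'),w)}$. For the same reason, $T$, $\Delta$ and $\Lambda$ commute with $\phi^*$. Taking $\phi=\alpha,\mathrm{pr}_1,\mathrm{pr}_2$ gives
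$$
\alpha^*S=S\,\mathrm{pr}_2^*,\qquad \mathrm{pr}_1^*S=S\,\mathrm{pr}_{13}^*,\qquad \mathrm{pr}_2^*S=S\,\mathrm{pr}_{23}^* . \tag{4}
$$
For $Y=X,\ U,\ U^{(2)}$, the map $q$ is $\alpha,\ \mathrm{pr}_1,\ \mathrm{pr}_{12}$, respectively.

When $\mathcal A$ is abelian, $\phi^*$ and $S$ are exact. In the stable case, $V$ is projective exactly when each $V_y$ is a projective $kG_y$-module. On these fibres, $\phi^*$ is a restriction and $S$ is a finite sum of inductions, so both preserve projectives. By (P), all of the above holds for $\mathcal D$.

**$Q$ is fully faithful.** For a morphism $f\colon q^*V\to q^*V'$, define its average
$$
E(f)=\Lambda\circ S(f)\circ\Delta\colon\ V\to V' .
$$
By naturality, $E(q^*f_0)=f_0\Lambda\Delta=f_0$. Taking $Y=X$ shows that $Q$ is faithful.

Now let $f\colon QV\to QV'$ be a morphism of descent data, so that $\mathrm{pr}_2^*f=\mathrm{pr}_1^*f$. By (4) and the case $Y=U$,
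$$
\alpha^*E(f)=E(\mathrm{pr}_2^*f)=E(\mathrm{pr}_1^*f)=f .
$$
Hence $Q$ is full.

**$Q$ is essentially surjective.** Let $(W,s)$ be a descent datum. Since $T$ commutes with pullback, $(TW,Ts)$ is also a descent datum. Since $\Delta$ and $\Lambda$ are natural and commute with pullback, they make $(W,s)$ a retract of $(TW,Ts)$.

Applying $S$ to $s$ gives an isomorphism
$$
t=S(s)\colon\ \alpha^*SW=S\,\mathrm{pr}_2^*W\ \longrightarrow\ S\,\mathrm{pr}_1^*W=TW .
$$
Applying $S$ to the cocycle identity (1) and using (4) gives
$$
\mathrm{pr}_1^*t=Ts\circ \mathrm{pr}_2^*t .
$$
This says exactly that $t$ is an isomorphism of descent data $Q(SW)\to(TW,Ts)$.

So $(W,s)$ is the image of an idempotent of $Q(SW)$. Since $Q$ is fully faithful, that idempotent is $Q(e)$ for an idempotent $e$ of $SW$. By (I), $e$ has an image $V\in\mathcal D(X)$. Both $QV$ and $(W,s)$ are images of $Q(e)$, so they are isomorphic. ∎

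For ordinary representations, $e$ is the familiar matrix $\big(\lambda(v)\,s_{(u,v)}\big)_{u,v\in U_x}$ formed from transition functions and a partition of unity.

## 5. The extension theorem

Let $G$ be finite and let $k$ be a commutative $\mathbb Z_{(p)}$-algebra, assumed to be a field only in the stable case. Write $H^g=g^{-1}Hg$.

Suppose that $gKg^{-1}\le L$ and $N\in\mathcal C(L)$. Let ${}^gN\in\mathcal C(K)$ be $N$ with $z\in K$ acting as $gzg^{-1}$. We call a morphism $M\to{}^gN$ in $\mathcal C(K)$ a *$g$-twisted map $M\to N$ over $K$*. Such maps restrict to subgroups of $K$. They also compose: a $g_1$-twisted map over $K$, followed by a $g_2$-twisted map over $g_1Kg_1^{-1}$, is a $g_2g_1$-twisted map over $K$. The action of $g$ on a representation is a $g$-twisted isomorphism, which we denote by $g$.

**Corollary** ([B, Theorems 1.4 and 9.9]). *Let $H\le G$ have index prime to $p$.*

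*(a) For $V,V'\in\mathcal C(G)$, restriction identifies $\operatorname{Hom}_G(V,V')$ with the set of $H$-maps $f\colon V\to V'$ such that $fg=gf$ over $H\cap H^g$ for all $g\in G$.*

*(b) Let $W\in\mathcal C(H)$. For each $g\in G$, let $\sigma_g\colon W\to W$ be a $g$-twisted isomorphism over $H\cap H^g$. Assume that*
$$
\sigma_h=h\quad(h\in H),\qquad \sigma_{g_2}\sigma_{g_1}=\sigma_{g_2g_1}\ \text{ over }H\cap H^{g_1}\cap H^{g_2g_1}. \tag{5}
$$
*Then there are $V\in\mathcal C(G)$ and an $H$-isomorphism $f\colon V\to W$ with $fg=\sigma_gf$ over $H\cap H^g$ for all $g$. The pair $(V,f)$ is unique up to unique isomorphism.*

*Proof.* Take $\mathcal A=k\text{-Mod}$. The action groupoid of $Y$ is equivalent to the disjoint union of the groups $G_y$, with $y$ running over orbit representatives. So evaluation at these points is an equivalence $\mathcal D(Y)\to\prod\mathcal C(G_y)$.

It follows that a morphism $\varphi$ in $\mathcal D(Y)$ is the same thing as a family of morphisms $\varphi_y$ in $\mathcal C(G_y)$, for all $y\in Y$, with $\varphi_{gy}=g\varphi_yg^{-1}$. Indeed, every morphism gives such a family by (P). A family is determined by its values at the representatives, and these values come from a unique morphism. In particular, equations and invertibility can be checked pointwise.

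We apply Theorem B to $\alpha\colon G/H\to G/G$.

(a) A morphism $\varphi\colon\alpha^*V\to\alpha^*V'$ amounts to an $H$-map $f$, with $\varphi_{aH}=afa^{-1}$. It is a morphism of descent data if and only if $afa^{-1}=bfb^{-1}$ over the stabilizer of $(aH,bH)$, for all $a,b\in G$. With $g=a^{-1}b$, this reads $fg=gf$ over $H\cap H^g$. So (a) is the full faithfulness of $Q$.

(b) Define $\widetilde W\in\mathcal D(G/H)$ by $\widetilde W_{aH}=a\otimes W\subseteq kG\otimes_{kH}W$, and identify $\widetilde W_H$ with $W$. Put
$$
s_{(aH,bH)}=a\,\sigma_{a^{-1}b}\,b^{-1}\colon\ \widetilde W_{bH}\to\widetilde W_{aH}.
$$
This is an untwisted isomorphism over $aHa^{-1}\cap bHb^{-1}$, which is the stabilizer of $(aH,bH)$.

For $h\in H$, (5) gives $\sigma_{hg}=h\sigma_g$ over $H\cap H^{hg}$ and $\sigma_{gh}=\sigma_gh$ over $H\cap H^{gh}$. Hence $s_{(aH,bH)}$ does not depend on the representatives $a$ and $b$. Replacing $(a,b)$ by $(ga,gb)$ conjugates it by $g$. So the family defines an isomorphism $s\colon \mathrm{pr}_2^*\widetilde W\to \mathrm{pr}_1^*\widetilde W$. By (5) again, over the stabilizer of $(aH,bH,cH)$,
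$$
s_{(aH,bH)}\,s_{(bH,cH)}=a\,\sigma_{a^{-1}b}\,\sigma_{b^{-1}c}\,c^{-1}=s_{(aH,cH)} .
$$
Thus $(\widetilde W,s)$ is a descent datum.

Theorem B gives an object $V$ and an isomorphism $\varphi\colon QV\to(\widetilde W,s)$. Put $f=\varphi_H$. The identity $\varphi_{aH}=s_{(aH,bH)}\varphi_{bH}$ reads $fg=\sigma_gf$ with $g=a^{-1}b$, as required. If $(V',f')$ is another solution, apply (a) to $f'^{-1}f$ and its inverse to obtain uniqueness. ∎
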